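\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cof}{cof}

\title{On the Universality of the Semi-Dissipative\\ Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

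\begin{document}
\maketitle

\begin{abstract}
We determine which motions can be approximated by smooth solutions of the unforced, viscous, non-diffusive 2D Boussinesq system on the torus. On any bounded time interval, a smooth, mean-free, incompressible velocity field is a uniform limit of such solutions if and only if it satisfies the horizontally averaged momentum balance. For weak convergence, and for uniform convergence of particle paths, there is no condition at all. In particular, the system reproduces forced 2D Navier--Stokes flows of every Grashof number, for as long and as accurately as desired. The only quantity we choose is the initial temperature.

\medskip\noindent
{\sc R\'esum\'e.} Sur tout intervalle de temps born\'e, un champ de vitesse r\'egulier, incompressible et de moyenne nulle sur le tore est limite uniforme de solutions r\'eguli\`eres du syst\`eme de Boussinesq visqueux, sans diffusion ni force ext\'erieure, si et seulement s'il v\'erifie le bilan de quantit\'e de mouvement en moyenne horizontale. Pour la convergence faible, aucune condition n'est requise.
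\end{abstract}

\tableofcontents

%==============================================================
\section{Introduction}\label{sec:intro}
%==============================================================

Turbulence in a viscous fluid has to be driven, and in most mathematical models the driving force is inserted by hand. In their study of the attractor of the 2D Boussinesq system without thermal diffusion, Biswas, Foias and Larios \cite{BFL} pointed out that this system supplies its own force, namely a buoyancy whose $L^2$ norm never decays. They suggested that this one autonomous system might therefore contain a great variety of 2D turbulent dynamics, at all Grashof numbers. They left open whether any turbulent flow occurs in it. The difficulty is that the force is transported by the velocity it creates. A general force is a function of three variables, while the initial temperature is a function of two.

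We prove that on bounded time intervals, of any length, the variety is as large as it can be. Let $U(t,x)$ be a smooth, mean-free, divergence-free field on $[0,T]\times\T^2$ which obeys the one equation in which buoyancy does not appear, the horizontally averaged momentum balance \eqref{zonal}. Then for every $\epsilon>0$ and $\alpha\in(0,1)$ there is a smooth initial temperature for which the solution with $u(0)=U(0)$ satisfies
\[
\sup_{0\le t\le T}\|u(t)-U(t)\|_{C^\alpha}<\epsilon .
\]
Equivalently, \emph{the effect of an arbitrary time-dependent heat source can be stored in the initial temperature}. The viscosity is fixed throughout. If \eqref{zonal} fails, $U$ is still a weak limit of solutions, and its particle paths are still uniform limits of theirs. At arbitrarily small Grashof number, every field without a horizontal mean flow appears in slow motion. These statements make up Theorem \ref{thm:main}. They confirm the picture proposed in \cite{BFL} on finite time intervals. They do not decide whether turbulence can persist as $t\to\infty$.

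The system is globally well-posed \cite{Chae,HouLi}, and its attractor was examined further in \cite{HeSun}. Work on its dynamics has concerned relaxation to hydrostatic balance \cite{DWZZ} and the growth of temperature gradients \cite{KPY,KW}. The results known to us which produce prescribed or chaotic Boussinesq flows use an external input. Vakulenko \cite{Vak} realizes arbitrary hyperbolic dynamics in the diffusive system by choosing a force and a heat source. Chen and Zheng \cite{CZ} obtain Lagrangian chaos from a random force. Nersesyan and Rissel \cite{NR} steer the diffusive system close to any final state by a localized heat source. One step of their proof, which reaches a given vorticity at the end of a short interval by means of large initial data, is the closest precedent of our result. Here a whole trajectory is prescribed and there is no source. Without forcing, universality is known for the Euler equations on high-dimensional manifolds adapted to the target \cite{TdL}, and convex integration gives great flexibility in classes of non-unique weak solutions \cite{BV,DS}. Our solutions are classical and are uniquely determined by their data.

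The mechanism is the following. A temperature of amplitude $k$ which oscillates at frequency $k$ creates a velocity of size $1/k$. This velocity vanishes as $k\to\infty$, but the heat flux it carries does not. We arrange such oscillations in thin layers. Each layer shears along itself at a rate proportional to a variable $q$, and carries a flux proportional to $q^2$. Inside the layer we place much finer, strongly tilted oscillations. When the accumulated shear reaches a preset value, it untilts one of them, as in the mechanism of Orr \cite{Orr}, and the resulting burst changes $q$. Thus the shear is a clock, and the finer oscillations are a program which it reads. Finitely many programmed families of layers produce any given flux, up to a spatially constant vertical vector. Sign restrictions are removed by a two-dimensional identity: an isotropic family of layers carries the same vertical flux however it is deformed.

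Several of our tools are classical. Laminates come from the theory of composites \cite{Milton}, the treatment of a fast phase as an extra variable from geometric optics \cite{JMR}, and the impulse variable from \cite{Os}. The problem is similar in spirit to that of high-frequency limits of vacuum spacetimes \cite{HuL}.

Section \ref{sec:prelim} rewrites the system in Lagrangian variables, and Section \ref{sec:stab} proves a stability result which is uniform in the frequency. Section \ref{sec:media} constructs the programmed layers. The main theorem is stated and proved in Section \ref{sec:main}, and Section \ref{sec:turb} applies it to turbulence. Section \ref{sec:open} lists open questions. Two integrals and an ODE estimate are placed in Section \ref{sec:app}.

\subsection{The semi-dissipative system}

We choose units in which the viscosity and the gravitational acceleration equal $1$ and the periodic box is $\T^2=(\R/2\pi\mathbb Z)^2$. The system then reads
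\begin{subequations}\label{B}
\begin{align}
\partial_tu+(u\cdot\nabla)u+\nabla p&=\Delta u+\theta e_2,\qquad \dv u=0,\label{Bmom}\\
\partial_t\theta+u\cdot\nabla\theta&=0.\label{Btemp}
\end{align}
\end{subequations}
Velocities and temperatures are always mean-free. The Grashof number of \cite{BFL} is $G=\|\theta(0)\|_{L^2}$, and its solenoidal counterpart is $G_\sigma(t)=\|P_\sigma(\theta(t)e_2)\|_{L^2}$. Here $P_\sigma$ is the orthogonal projection onto the space $H$ of mean-free, divergence-free $L^2$ fields.

Let $[\,\cdot\,]$ denote the average over $x_1$. Every $u\in H$ has $[u_2]=0$. Averaging the first component of \eqref{Bmom} gives
\begin{equation}\label{zonal}
\partial_t[u_1]+\partial_2[u_1u_2]=\partial_2^2[u_1].
\end{equation}

%==============================================================
\section{Notation and Preliminaries}\label{sec:prelim}
%==============================================================

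Fix $T>0$ and $\alpha\in(0,1)$. We write $C_tY$, $L^2_tY$ and $H^1_tY$ for spaces of $Y$-valued functions on $[0,T]$. Smooth means $C^\infty$ up to $t=0$ and $t=T$. We set $v^\perp=(-v_2,v_1)$, $(v\otimes w)x=(w\cdot x)v$ and $(\nabla v)_{ij}=\partial_jv_i$. The divergence of a matrix is taken row by row. Note that
\begin{equation}\label{perp}
Mv^\perp=(M^{-T}v)^\perp\qquad\text{for }M\in SL_2=SL_2(\R).
\end{equation}
Two functions occur throughout:
\begin{equation}\label{cdef}
c(\xi):=\frac{\xi_1}{|\xi|^4},\qquad \Omega(M,m):=c(M^{-T}m)\,m^\perp .
\end{equation}

\subsection{Solutions and Their Limits}

Smooth data for \eqref{B} give a unique global smooth solution; see \cite{Chae,HouLi} and \cite[Section 2.1]{BFL}. It therefore suffices to construct smooth solutions on $[0,T]$.

\begin{definition}\label{def:pair}
A \emph{pair} is a smooth mean-free $(u,\theta)$ on $[0,T]\times\T^2$ which satisfies \eqref{Bmom} for some $p$, but not necessarily \eqref{Btemp}. Pairs $(u_l,\theta_l)$ \emph{converge} to $(u,\theta)$ if $u_l(0)=u(0)$ and
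\[
u_l\to u\ \text{ in }C_tC^\alpha,\qquad \theta_l\to\theta\ \text{ in }C_tH^{\alpha-2}.
\]
A pair is \emph{attainable} if it is a limit of smooth solutions of \eqref{B}.
\end{definition}

Thus a pair solves \eqref{B} with an arbitrary smooth mean-free heat source. A limit of attainable pairs is attainable.

\subsection{A Lagrangian Form of the Equations}

Let $X(t,a)$ be the flow map of the velocity of a pair, and let $M=\nabla_aX$. A smooth vector field $b(t,a)$ with
\[
\theta\circ X=\dv_ab
\]
will be called a \emph{dipole density} of the pair. One example is $\nabla\Delta^{-1}(\theta\circ X)$. If $b$ is independent of $t$, the pair solves \eqref{B}. Piola's identity gives
\begin{equation}\label{piola}
\theta=\dv_x\big((Mb)\circ X^{-1}\big),\qquad \dv_a(M^{-1}e_2)=0 .
\end{equation}

For $\det M>0$, put $A=M^{-1}$ and $B=A\cof M=(\det M)AA^T$. Let $\Gamma$ be the $L^2$ projection of matrix fields onto gradients. Given $b$ and a smooth $u_0\in H$, consider the following system for a vector field $Z$ and matrix fields $N$, $M$:
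\begin{subequations}\label{L}
\begin{align}
&\partial_tZ+(NA)^TZ=\dv\big(\nabla Z\,B+e_2\otimes b\big),&&Z(0)=u_0,\label{La}\\
&\Gamma\big((N-\nabla Z)B+(\nabla Z\,A)^T\cof M\big)=0,&&N=\Gamma N,\label{Lb}\\
&\partial_tM=N,&&M(0)=I.\label{Lc}
\end{align}
\end{subequations}
Its advantage is that it contains neither a pressure nor a nonlinear volume constraint.

\begin{lemma}\label{lem:lag}
A pair with initial velocity $u_0$ and dipole density $b$ gives a smooth solution of \eqref{L} with $M=\nabla X$ and $u=P_\sigma(Z\circ X^{-1})$. Conversely, for smooth $b$, every smooth solution of \eqref{L} with $\det M>0$ comes from such a pair.
\end{lemma}

\begin{proof}
Given a pair, solve $\partial_t\phi+u\cdot\nabla\phi-\Delta\phi=p-|u|^2/2$ with $\phi(0)=0$. Then $\tilde Z=u+\nabla\phi$ satisfies
\begin{equation}\label{weber}
\partial_t\tilde Z+(u\cdot\nabla)\tilde Z+(\nabla u)^T\tilde Z=\Delta\tilde Z+\theta e_2,\qquad
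\dv\big(\nabla u-\nabla\tilde Z+(\nabla\tilde Z)^T\big)=0 .
\end{equation}
By Piola's identity, these are \eqref{La} and \eqref{Lb} for $Z=\tilde Z\circ X$ and $N=\nabla(u\circ X)$.

Conversely, write $N=\nabla v$ with $v$ mean-free, and let $X=a+\int_0^tv$. This is a local diffeomorphism of degree one, hence a diffeomorphism of $\T^2$. Put $u=v\circ X^{-1}$, $\tilde Z=Z\circ X^{-1}$ and $\theta=(\dv b)\circ X^{-1}$. Equation \eqref{Lb} is the second equation in \eqref{weber}, which says that $\Delta u=\Delta P_\sigma\tilde Z$. Hence $\dv u=0$, the map $X$ preserves area, $u$ and $\theta$ are mean-free, and $u=P_\sigma\tilde Z$. Now \eqref{La} is the first equation in \eqref{weber}. Its curl is the vorticity equation, which for mean-free fields is equivalent to \eqref{Bmom}.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $(Z_l,N_l,M_l,b_l)$ and $(Z,N,M,b)$ be smooth solutions of \eqref{L} with the same $u_0$. Suppose that $M_l$ and $b_l$ are uniformly bounded, that $Z_l\to Z$ uniformly, and that $M_l\to M$ and $M_lb_l\to Mb$ in $C_tH^{-1}$. Then the corresponding pairs converge.
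\end{lemma}

\begin{proof}
The maps $X_l-X$ are mean-free, uniformly Lipschitz, and tend to zero in $C_tL^2$. So $X_l\to X$ and $X_l^{-1}\to X^{-1}$ uniformly. Consequently $u_l=P_\sigma(Z_l\circ X_l^{-1})\to u$ in $C_tL^r$ for all $r<\infty$.

The fields $K_l=(M_lb_l)\circ X_l^{-1}$ are uniformly bounded. For smooth $\phi$, the integrals $\int K_l\phi=\int M_lb_l\,(\phi\circ X_l)$ converge uniformly in $t$ to $\int Mb\,(\phi\circ X)$. Thus $K_l$ converges in $C_tH^{\alpha-1}$, and $\theta_l\to\theta$ in $C_tH^{\alpha-2}$ by \eqref{piola}.

Finally, $\partial_tu_l-\Delta u_l=P_\sigma\dv(e_2\otimes K_l-u_l\otimes u_l)$. For $\alpha<\alpha'<1$, the operator $e^{t\Delta}P_\sigma\dv:L^r\to C^{\alpha'}$ has norm at most $Ct^{-(1+\alpha')/2-1/r}$, which is integrable when $r$ is large. So $u_l$ is bounded in $C_tC^{\alpha'}$, and we conclude by interpolation.
\end{proof}

%==============================================================
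\section{Uniform Stability}\label{sec:stab}
%==============================================================

We consider \eqref{L} in two settings at once. In the first, $\cH=H^2(\T^2)$ and $D=\nabla$. In the second, $\cH=H^2(\T^2\times\T)$, with variables $(a,y)$, and
\[
D=\nabla_a+k\,\partial_y,\qquad k\in\mathbb Z^2 .
\]
In \eqref{L} we replace $\nabla$ by $D$, $\dv$ by $\Div=-D^*$, and $\Gamma$ by the projection onto the closure of the range of $D$. These three operators are Fourier multipliers. Restriction to $y=k\cdot a$ turns them into the original ones, as one sees on each Fourier mode. In both settings $\cH$ is an algebra of continuous functions. We use the same letter for its vector and matrix versions.

We couple \eqref{L} to an internal variable $z$ in a Hilbert space $\cZ$:
\begin{equation}\label{int}
b=\cG(z),\qquad \partial_tz=\cF(M,z),\qquad z(0)=z_0 .
\end{equation}
Here $z_0$ is smooth, and $\cZ$ is either $\cH^d$ or $H^1((0,1);\cH^d)$, with an extra variable $\rho\in[0,1]$. The maps $\cF$ and $\cG$ are built from two operations: composition with smooth functions, which may depend on the space variables and on $\rho$, and integration in $\rho$ against a probability measure. Such maps are smooth. Their derivatives are bounded on bounded sets on which $\det M\ge1/2$.

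Let $\cV=\{Z\in\cH:DZ\in\cH\}$ with the graph norm, so that $\cV\subset\cH\subset\cV'$ and $\Div:\cH\to\cV'$ has norm at most $1$. Put
\begin{align*}
\cX&=(L^2_t\cV\cap H^1_t\cV')\times L^2_t\Gamma\cH\times H^1_t\cH\times H^1_t\cZ,\\
\cY&=L^2_t\cV'\times L^2_t\Gamma\cH\times L^2_t\cH\times L^2_t\cZ\times(\cH\times\cH\times\cZ).
\end{align*}
For $Y=(Z,N,M,z)\in\cX$, let $\Psi(Y)\in\cY$ list the errors in the four equations of \eqref{L}, \eqref{int} and in the three initial conditions. The norm of $\cX$ controls $Z$ and $M$ in $C_t\cH$, and $z$ in $C_t\cZ$, with constants independent of $k$.

\begin{proposition}\label{prop:stab}
Consider a sequence $\Psi_l$ of such systems, with $\cH$ and $\cZ$ fixed. The vector $k$ and the maps $\cF$, $\cG$ may depend on $l$, provided that the bounds on the first two derivatives of $\cF$, $\cG$ are uniform. Let $Y_l=(Z_l,N_l,M,z)\in\cX$ be smooth, where $M$ and $z$ do not depend on $l$, $\det M=1$, and $Z_l$, $DZ_l$, $N_l$ are bounded in $C_t\cH$.
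\begin{itemize}
\item[(i)] The derivatives $\Psi_l'(Y_l):\cX\to\cY$ have uniformly bounded inverses.
\item[(ii)] If $\|\Psi_l(Y_l)\|_\cY\to0$, then for large $l$ there is a smooth $\tilde Y_l$ with $\Psi_l(\tilde Y_l)=0$, and $\|\tilde Y_l-Y_l\|_\cX\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Give $\cH$ the equivalent norm $\|W\|^2=\sum_{|\beta|\le2}\delta^{2|\beta|}\|\partial^\beta W\|_{L^2}^2$. The operator $\Gamma$ remains an orthogonal projection, and $\Div=-D^*$. The matrix $B$ is smooth, positive definite and independent of $l$. In Leibniz's formula for $\langle WB,W\rangle$, each term in which $B$ is differentiated is at most $C\delta\|W\|^2$. So for a small fixed $\delta$,
\begin{equation}\label{coer}
\langle WB,W\rangle\ge c_0\|W\|^2,\qquad c_0>0 .
\end{equation}
The linearized equations with right-hand sides $R_i$ have the form
\begin{align*}
\partial_tZ'-\Div(DZ'\,B)&=\Div L_1(M',z')+L_2(N',M',Z')+R_1,\\
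\Gamma(N'B)&=\Gamma L_3(DZ',M')+R_2,\\
\partial_tM'&=N'+R_3,\\
\partial_tz'&=L_4(M',z')+R_4,
\end{align*}
where the linear operators $L_i(t)$ are bounded in the norms of $\cH$ and $\cZ$, uniformly in $t$ and $l$. By \eqref{coer} and the Lax--Milgram lemma on $\Gamma\cH$, the second equation determines $N'$, and
\[
\|N'\|\le C(\|DZ'\|+\|M'\|+\|R_2\|).
\]
After substitution we have a linear evolution equation for $(Z',M',z')$. Its bilinear form is bounded on $\cV\times\cH\times\cZ$. With $e=\|Z'\|^2+\|M'\|^2+\|z'\|^2$, its quadratic form is at least
\[
c_0\|DZ'\|^2-C\|DZ'\|e^{1/2}-Ce\ \ge\ \tfrac12c_0\|DZ'\|^2-C'e .
\]
For a bounded measurable family of forms satisfying such a G\aa rding inequality on a Hilbert triple $V\subset K\subset V'$, Lions' theorem \cite[Chapter 3]{LM} gives a unique solution in $L^2_tV\cap H^1_tV'$ for all data in $K\times L^2_tV'$. Its norm is controlled by the data, the constants above and $T$. This proves (i).

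(ii) The expressions in \eqref{L} are affine in $(N,DZ)\in L^2_t\cH$. Their coefficients are smooth functions of $(Z,M,z)$, and these variables are controlled uniformly in time. Hence $\Psi_l''$ is bounded uniformly in $l$ on a ball of fixed radius about $Y_l$. By (i), for large $l$ the map $Y\mapsto Y-\Psi_l'(Y_l)^{-1}\Psi_l(Y)$ is a contraction of the ball of radius $C\|\Psi_l(Y_l)\|_\cY$ about $Y_l$. Its fixed point is $\tilde Y_l$, and $\Psi_l'(\tilde Y_l)$ is invertible.

To prove smoothness, fix $l$ and translate the coefficients and the data by a small vector $\tau$ in space. The translated system depends smoothly on $\tau$. By the implicit function theorem, so does its unique solution near $\tilde Y_l$, which must be the translate of $\tilde Y_l$. Thus all space derivatives of $\tilde Y_l$ belong to $\cX$. The Lax--Milgram argument, repeated in any higher Sobolev space, expresses $N(t)$ as a smooth function of $M(t)$ and $DZ(t)$. The other equations then give all time derivatives by induction. Smoothness in $\rho$ follows from \eqref{int}, read as an ODE with a parameter in which $M$ and the integrals in $\rho$ are known.
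\end{proof}

%==============================================================
\section{Effective Media}\label{sec:media}
%==============================================================

In a solution of \eqref{B} the dipole density can be taken constant in time. In a limit of solutions it may evolve, and we describe its evolution by an ODE attached to each particle.

\begin{definition}
A \emph{medium} consists of smooth maps $f:\T^2\times SL_2\times\R^d\to\R^d$ and $\gamma:\R^d\to\R^2$. A \emph{flow} of the medium is a pair with dipole density $\gamma(z)$, where $z(t,a)$ is smooth and
\[
\partial_tz=f(a,M,z).
\]
The medium is \emph{analytic} if $\gamma$ is real-analytic and $f$ is a finite sum of real-analytic functions of $(M,z)$ with coefficients in $C^\infty(\T^2)$.
\end{definition}

To use Section \ref{sec:stab}, we extend functions on $SL_2$ by evaluating them at $M/\sqrt{\det M}$.

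\begin{lemma}\label{lem:media}
\begin{itemize}
\item[(i)] If $(f_l,\gamma_l)\to(f,\gamma)$ in $C^\infty_{\rm loc}$, then every flow of $(f,\gamma)$ is a limit of flows of $(f_l,\gamma_l)$ with the same $z(0)$.
\item[(ii)] For a flow of an analytic medium, and for $a\in\T^2$ and $t_*\in(0,T]$, the function $M(\cdot,a)$ agrees on some interval $[t_0,t_*]$, $t_0<t_*$, with a function real-analytic near $t_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be the solution of \eqref{L}, \eqref{int} given by the flow. Part (i) follows from Proposition \ref{prop:stab}(ii) with $Y_l=Y$, and from Lemmas \ref{lem:lag} and \ref{lem:conv}.

For (ii), replace $\partial_t$ by $\tau^{-1}\partial_t$ in $\Psi$. The resulting map is real-analytic in $\tau$ and $Y$. By Proposition \ref{prop:stab}(i) and the analytic implicit function theorem, its unique zero near $Y$ is analytic in $\tau$ near $1$. For $\tau\le1$ this zero is $Y(\tau\,\cdot)$. Evaluate it at $(t_*,a)$.
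\end{proof}

\subsection{Laminates}

Fix a unit vector $n$ and let
\[
E(S)=I+S\,n^\perp\otimes n,\qquad\text{so that}\qquad E(S)^{-T}=I-S\,n\otimes n^\perp .
\]
Let $f^\rho$, $\rho\in[0,1]$, be a smooth family of media with states $z=(b,\dots)$ and $\gamma(z)=b$. Let $\varpi$ be a probability measure on $[0,1]$. Layers of these media with normal $n$, mixed in the proportions $\varpi$, will be shown to obey
\begin{equation}\label{lam}
\begin{gathered}
\partial_tz^\rho=f^\rho\big(a,ME(S^\rho),z^\rho\big),\qquad
\partial_tS^\rho=-c(M^{-T}n)\,(n\cdot b^\rho-\beta),\qquad S^\rho(0)=0,\\
\beta=\int n\cdot b^\rho\,d\varpi(\rho),\qquad \bar b=\int E(S^\rho)\,b^\rho\,d\varpi(\rho).
\end{gathered}
\end{equation}
Observe that $\int S^\rho\,d\varpi=0$ at all times.

\begin{proposition}\label{prop:lam}
Let $\varpi=(1-\lambda)\delta_0+\lambda\delta_1$ with $0<\lambda<1$. Suppose that a pair has dipole density $\bar b$, where $(z^\rho,S^\rho)$ is a smooth solution of \eqref{lam} on $[0,T]\times\T^2\times[0,1]$. Then it is a limit of flows of the media $f^{\varrho(a)}(a,M,z)$, with $\varrho\in C^\infty(\T^2;[0,1])$.
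\end{proposition}

\begin{proof}
\emph{Step 1: smoothing the layers.} Choose smooth functions $\varrho_l:\T\to[0,1]$ which equal $1$ on a fraction $\lambda-1/l$ of the circle and $0$ on a fraction $1-\lambda-1/l$. Their distributions $\varpi_l$ tend to $\varpi$ in total variation. Apply Proposition \ref{prop:stab} on $\T^2$ to the systems \eqref{L}, \eqref{lam} with measures $\varpi_l$, taking $\cZ=H^1((0,1);\cH^{d+1})$ and taking the given solution as $Y_l$. By Lemma \ref{lem:conv}, the pair is a limit of pairs which satisfy the hypothesis with $\varpi_l$ in place of $\varpi$. So we may assume that $\varpi$ is the distribution of a smooth $\varrho:\T\to[0,1]$.

\emph{Step 2: the profile.} Denote by $\bar Z,\bar N,\bar M,\bar A$ the Lagrangian variables of the pair, and put $\bar W=\nabla\bar Z$ and $\xi=\bar A^Tn$. Regard $z$, $b$, $S$ as functions of $(t,a,y)$ through $\rho=\varrho(y)$, and write $\langle\cdot\rangle$ for the average in $y$. Define
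\[
M=\bar ME(S),\qquad N=\partial_tM,\qquad w=-\frac{n\cdot b-\beta}{|\xi|^2}\,e_2,\qquad W=\bar WE(S)+w\otimes n .
\]
Since $\langle S\rangle=0$ and $\langle w\rangle=0$, there are smooth periodic $Z^1$ and $v^1$ such that
\[
W-\bar W=(S\bar Wn^\perp+w)\otimes n=\partial_yZ^1\otimes n,\qquad
N-\bar N=\partial_t(S\xi^\perp)\otimes n=\partial_yv^1\otimes n .
\]
We used \eqref{perp}. With $A=M^{-1}$ we also have
\begin{equation}\label{alg}
A^T=\bar A^T-S\,\xi\otimes n^\perp,\qquad WA=\bar W\bar A+w\otimes\xi,\qquad NA=\bar N\bar A+\partial_tS\;\xi^\perp\otimes\xi .
\end{equation}
With $W$ in place of $\nabla Z$, the matrices under $\dv$ in \eqref{La} and under $\Gamma$ in \eqref{Lb} are $\Sigma_1A^T$ and $\Sigma_2A^T$, where
\[
\Sigma_1=WA+e_2\otimes Mb,\qquad \Sigma_2=NA-WA+(WA)^T .
\]
Let $\bar\Sigma_i$ be the same expressions in the barred variables. By \eqref{alg} and the identity $\langle Mb\rangle=\bar M\bar b$, we have $\langle\Sigma_i\rangle=\bar\Sigma_i$. Moreover $Mb\cdot\xi=n\cdot b$, so that
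\[
\Sigma_1\xi=\bar W\bar A\xi+\beta e_2,\qquad
(\Sigma_2-\bar\Sigma_2)\xi=\big(|\xi|^2\partial_tS-\xi^\perp\cdot w\big)\xi^\perp=0 .
\]
The last equality is the equation for $S$ in \eqref{lam}. Thus $\Sigma_i\xi$ does not depend on $y$. It follows that
\[
\Sigma_iA^T=\Sigma_i\bar A^T-S\,(\Sigma_i\xi)\otimes n^\perp
\]
has average $\bar\Sigma_i\bar A^T$, and that $\Sigma_iA^Tn=\Sigma_i\xi$ does not depend on $y$. Hence there are smooth periodic vector fields $\sigma_0,\sigma_1,\sigma_2$ with
\begin{equation}\label{flux}
\Sigma_iA^T=\bar\Sigma_i\bar A^T+\partial_y\sigma_i\otimes n^\perp\quad(i=1,2),\qquad
(NA-\bar N\bar A)^T\bar Z=\partial_y\sigma_0 .
\end{equation}

\emph{Step 3: exact solutions.} Choose $k_l\in\mathbb Z^2$ with $|k_l|\to\infty$ and $k_l/|k_l|\to n$, and let $D=\nabla_a+k_l\partial_y$. For each smooth vector field $\sigma$,
\begin{equation}\label{Dlim}
|k_l|^{-1}D\sigma\to\partial_y\sigma\otimes n,\qquad
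|k_l|^{-1}D^\perp\sigma\to\partial_y\sigma\otimes n^\perp,\qquad
|k_l|^{-1}\Div(\sigma\otimes n)\to\partial_y\sigma
\end{equation}
in $C_t\cH$. Consider \eqref{L}, \eqref{int} on $\T^2\times\T$, with $\cF=f^{\varrho(y)}(a,M,z)$ and $\cG=b$. Take
\[
Y_l=\big(\bar Z+|k_l|^{-1}Z^1,\ \bar N+|k_l|^{-1}Dv^1,\ M,\ z\big).
\]
Then $Z_l\to\bar Z$, $\partial_tZ_l\to\partial_t\bar Z$, $DZ_l\to W$ and $N_l\to N$ in $C_t\cH$. So the errors in \eqref{Lc}, in \eqref{int} and in the initial conditions tend to zero. The barred variables solve \eqref{L}. By \eqref{flux}, the errors in \eqref{La} and \eqref{Lb} are therefore, up to terms tending to zero in $\cY$,
\[
\partial_y\sigma_0-\Div(\partial_y\sigma_1\otimes n^\perp)\qquad\text{and}\qquad\Gamma(\partial_y\sigma_2\otimes n^\perp).
\]
These tend to zero in $L^2_t\cV'$ and $L^2_t\cH$, respectively. This follows from \eqref{Dlim}, the identities $\Div D^\perp=0$ and $\Gamma D^\perp=0$, and the uniform bound on $\Div:\cH\to\cV'$.

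Proposition \ref{prop:stab} gives smooth exact solutions $\tilde Y_l$. By Lemma \ref{lem:lag}, their restrictions to $y=k_l\cdot a$ are flows of the media $f^{\varrho(k_l\cdot a)}$. Up to errors tending uniformly to zero, the variables $Z$, $M$, $b$ of these flows are $\bar Z$, $M(t,a,k_l\cdot a)$ and $b(t,a,k_l\cdot a)$. Since $\langle M\rangle=\bar M$ and $\langle Mb\rangle=\bar M\bar b$, Lemma \ref{lem:conv} applies.
\end{proof}

\subsection{A Special Class of Media}

\begin{definition}\label{def:type}
A medium is of \emph{type $J$}, $J\ge0$, if its state is $(b,s_1,q_1,\dots,s_J,q_J)$, $\gamma=b$, and
\begin{subequations}\label{type}
\begin{align}
\partial_tb&=-\sum_i\mu_i(a)\,\Omega(M,m_i)-\sum_{j=1}^Jq_j^2\,\Omega(M,n_j),\label{typeb}\\
\partial_ts_j&=-c(\xi^j)\,q_j,\qquad \partial_tq_j=\xi^j_2\,h_j(a,s_j),\qquad \xi^j=M^{-T}n_j.\label{clock}
\end{align}
\end{subequations}
Here the first sum is finite, the $m_i$ are constant nonzero vectors, the $n_j$ are constant unit vectors, and the $\mu_i$ are smooth functions of either sign. Each $h_j$ is a trigonometric polynomial in $s_j$, of any period, with coefficients in $C^\infty(\T^2)$. The medium is \emph{plain} if all $\mu_i$ and $h_j$ vanish.
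\end{definition}

The variable $s_j$ is the clock of the $j$-th family of layers, and $h_j$ is its program. The next lemma replaces the last family by an actual laminate.

\begin{lemma}\label{lem:peel}
A flow of type $J\ge1$ is a limit of flows of type $J-1$. If it is plain, they can be taken plain.
\end{lemma}

\begin{proof}
Drop the index $J$ from $n_J,s_J,q_J,h_J,\xi^J$. After translating $h(a,\cdot)$, we may assume $s(0,a)=0$. Let $f^0$ be the medium of type $J-1$ obtained by deleting the last family, and call its state $z^0=(b^0,\dots)$. The given flow is a flow of the medium
\begin{equation}\label{limit}
\partial_tz^0=f^0(a,M,z^0),\quad \partial_ts=-c(\xi)q,\quad \partial_tq=\xi_2h(a,s),\quad \partial_tr=q\,\partial_ts,\quad \gamma=b^0+rn^\perp,
\end{equation}
with $r(0)=0$.

\emph{Step 1: a two-phase laminate.} Let $\Lambda$ and $K$ be large integers. Put $m_\sigma=n^\perp+\sigma n$, and write $\sum^K_\sigma\phi(\sigma)$ for the Riemann sum $K^{-1}\sum_{|i|\le K^2}\phi(i/K)$. Define $f^\rho$ from $f^0$ by multiplying all $\mu_i$ and $h_j$ by $1-\rho$, and by adding
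\[
\rho\,\frac{2\Lambda}{\pi}\sum\nolimits^K_\sigma h(a,\sigma/\Lambda)\,\Omega(M,m_\sigma)
\]
to the right-hand side of \eqref{typeb}. For smooth $\varrho$, the medium $f^{\varrho(a)}$ is of type $J-1$. It is plain if the original medium is.

Consider \eqref{lam} for $\rho=0,1$, with $\varpi=(1-\lambda)\delta_0+\lambda\delta_1$ and $\lambda=\Lambda^{-2}$. In the phase $\rho=1$ we take $s_j=q_j=0$ for $j<J$, which the equations preserve. We parametrize the remaining variables by $z^0$ and three scalars $s,q,r$:
\[
S^1=\Lambda s,\qquad S^0=-\frac{s}{\Lambda(1-\lambda)},\qquad E(S^1)b^1=\Lambda q\,n+\Lambda^2r\,n^\perp .
\]
Since $E(S)^{-T}m_\sigma=m_{\sigma-S}$ and $m_\sigma^\perp=-n+\sigma n^\perp$, the system \eqref{lam} becomes the analytic medium
\begin{equation}\label{twophase}
\begin{aligned}
\partial_tz^0&=f^0(a,ME(S^0),z^0),\\
\partial_ts&=-(1-\lambda)\,c(\xi)\,(q-\Lambda^{-1}n\cdot b^0),\\
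\partial_tq&=-\frac2\pi\sum\nolimits^K_\sigma h(a,\sigma/\Lambda)\,c(M^{-T}m_{\sigma-\Lambda s}),\\
\partial_tr&=q\,\partial_ts+\frac2{\pi\Lambda}\sum\nolimits^K_\sigma h(a,\sigma/\Lambda)\,(\sigma-\Lambda s)\,c(M^{-T}m_{\sigma-\Lambda s}),\\
\bar b&=(1-\lambda)E(S^0)b^0+\Lambda^{-1}q\,n+r\,n^\perp .
\end{aligned}
\end{equation}

\emph{Step 2: the limit $\Lambda\to\infty$.} The function $c(M^{-T}m_\sigma)$ and all its derivatives are $O((1+|\sigma|)^{-3})$, locally uniformly in $M$. So for fixed $\Lambda$ the Riemann sums converge in $C^\infty_{\rm loc}$ to the corresponding integrals as $K\to\infty$. After a shift of $\sigma$, these contribute
\[
-\frac2\pi\int_\R h\Big(a,s+\frac\sigma\Lambda\Big)c(M^{-T}m_\sigma)\,d\sigma
\quad\text{and}\quad
\frac2{\pi\Lambda}\int_\R h\Big(a,s+\frac\sigma\Lambda\Big)\sigma\,c(M^{-T}m_\sigma)\,d\sigma .
\]
As $\Lambda\to\infty$, the first tends to $\xi_2h(a,s)$ by \eqref{I1}, and the second tends to zero, both in $C^\infty_{\rm loc}$. Hence \eqref{twophase} converges to \eqref{limit} if $K=K(\Lambda)$ grows fast enough. By Lemma \ref{lem:media}(i), the given flow is a limit of flows of \eqref{twophase} with $s(0)=0$.

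\emph{Step 3: the intermediate layers.} Fix one of these flows. It determines $M$ and $\beta$. For $0<\rho<1$, solve the first line of \eqref{lam} with $z^\rho(0)=(1-\rho)z^0(0)+\rho z^1(0)$. By Lemma \ref{lem:media}(ii) and Lemma \ref{lem:ode}, the solution exists on $[0,T]$ for every $(a,\rho)$. It is then smooth in $(t,a,\rho)$. Proposition \ref{prop:lam} completes the proof.
\end{proof}

The lemma introduces weights $\mu_i$ of both signs, whereas plain layers have the nonnegative weights $q_j^2$. We obtain a negative weight by leaving one direction out of an isotropic family.

\begin{lemma}\label{lem:sign}
A flow of type $0$ is a limit of plain flows.
\end{lemma}

\begin{proof}
By homogeneity of $\Omega$ we may assume $|m_i|=1$. Let $m_{i,j}$ be $m_i$ rotated by $2\pi j/l$. For smooth periodic functions, the error of the trapezoidal rule with $l$ nodes is $O(l^{-2})$. So \eqref{I2} gives
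\[
\mathcal R_{i,l}(M):=\sum_{j=0}^{l-1}\Omega(M,m_{i,j})-\frac l2M^{-1}e_2\longrightarrow0\quad\text{in }C^\infty_{\rm loc}(SL_2).
\]
Fix a constant $K>\max_i\|\mu_i\|_{L^\infty}$. By Lemma \ref{lem:media}(i), the given flow is a limit of flows of the media
\begin{align*}
\partial_tb&=-\sum_i\big(\mu_i\,\Omega(M,m_i)+K\mathcal R_{i,l}(M)\big)\\
&=-\sum_i\Big((\mu_i+K)\,\Omega(M,m_i)+K\sum_{j=1}^{l-1}\Omega(M,m_{i,j})-\frac{Kl}2M^{-1}e_2\Big).
\end{align*}
By \eqref{piola}, deleting the multiples of $M^{-1}e_2$ does not change $\dv b$. What remains is plain, with the time-independent values $\sqrt{\mu_i+K}$ and $\sqrt K$ for the variables $q$.
\end{proof}

\begin{proposition}\label{prop:type}
Every flow of type $J$ is attainable.
\end{proposition}

\begin{proof}
A plain flow of type $0$ has $\partial_tb=0$, so it solves \eqref{B}. By Lemma \ref{lem:peel} and induction, all plain flows are attainable. By Lemma \ref{lem:sign}, so are all flows of type $0$. A second induction with Lemma \ref{lem:peel} gives the claim.
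\end{proof}

%==============================================================
\section{The Closure of the Set of Solutions}\label{sec:main}
%==============================================================

We can now give the main result. We write $X^u$ for the flow map of a velocity $u$.

\begin{theorem}\label{thm:main}
Let $T>0$ and $\alpha\in(0,1)$. The smooth solutions of \eqref{B} have the following properties.
\begin{itemize}
\item[(i)] Every pair is attainable. In particular, if $U\in C_tH$ is smooth and satisfies \eqref{zonal}, there are smooth solutions $(u_l,\theta_l)$ with $u_l(0)=U(0)$ and $u_l\to U$ in $C_tC^\alpha$.
\item[(ii)] The closure in $C_tH$ of the set of velocities of smooth solutions consists exactly of the fields which satisfy \eqref{zonal} in the sense of distributions.
\item[(iii)] For every smooth $U\in C_tH$, there are smooth solutions with $u_l(0)=U(0)$ such that $u_l$ is uniformly bounded, $u_l\to U$ in $C_tH^{-1}$, and $X^{u_l}\to X^U$ uniformly on $[0,T]\times\T^2$.
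\item[(iv)] (Small data) Let $U\in C_tH$ be smooth with $[U_1]=0$, and let $\epsilon>0$ and $m\in\mathbb N$. There are $\delta>0$ and a smooth solution with $\|(u(0),\theta(0))\|_{C^m}<\epsilon$ such that
\[
\sup_{0\le t\le T}\|\delta^{-1}u(t/\delta)-U(t)\|_{L^2}<\epsilon .
\]
\end{itemize}
\end{theorem}

What remains is to program the layers, and this is a question about ODEs.

\subsection{The Programming Lemma}

Put $\Phi(\xi)=c(\xi)\xi^\perp=|\xi|^{-4}(-\xi_1\xi_2,\xi_1^2)$. By \eqref{perp}, $M\Omega(M,n)=\Phi(M^{-T}n)$.

\begin{lemma}\label{lem:prog}
Let $M:[0,T]\times\T^2\to SL_2$ and $F:[0,T]\times\T^2\to\R^2$ be smooth. There are unit vectors $n_1,\dots,n_J$, functions $h_j\in C_c^\infty(\T^2\times\R)$, smooth solutions $(s_j,q_j)$ of \eqref{clock}, and a smooth function $\kappa(t)$ such that
\begin{equation}\label{real}
F+\kappa(t)e_2=\sum_{j=1}^Jq_j^2\,\Phi(M^{-T}n_j)\qquad\text{on }[0,T]\times\T^2 .
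\end{equation}
\end{lemma}

\begin{proof}
Extend $M$ and $F$ smoothly to $\mathcal I\times\T^2$, where $\mathcal I=[-1,T+1]$. A \emph{clock} will mean a choice of $n$ and $h\in C_c^\infty(\T^2\times\R)$, together with a smooth solution $(s,q)$ of \eqref{clock} on $\mathcal I\times\T^2$. Solutions exist on all of $\mathcal I$, since $h$ is bounded. We call a clock \emph{ready} on a set $Q\subset\mathcal I\times\T^2$, with sign $\pm$, if at every $(t,a)\in Q$
\begin{equation}\label{ready}
\pm\xi_1\xi_2>0,\qquad \partial_ts>0,\qquad s(t',a)<s(t,a)\ \text{ for all }t'\in[-1,t).
\end{equation}
The last condition says that the clock is showing a value which it has never shown before.

\emph{Step 1: for each $(t_*,a_*)\in[0,T]\times\T^2$ and each sign, some clock is ready near $(t_*,a_*)$.} Let $\xi(t)=M(t,a_*)^{-T}n$, so that $\xi_i=n\cdot M^{-1}e_i$. Apply Sard's theorem to the polar angles of the curves $M(\cdot,a_*)^{-1}e_i$. It shows that for almost every $n$, the functions $\xi_1$ and $\xi_2$ have only simple zeros in $\mathcal I$. Choose such an $n$ with $\pm\xi_1\xi_2(t_*)>0$. The two zero sets are finite and disjoint. By a partition of unity we can choose a smooth $q$ on $\mathcal I$ such that
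\begin{itemize}
\item $q\,\xi_1<0$ wherever $\xi_1\ne0$;
\item near each zero $t_0$ of $\xi_1$, $q(t)$ equals $\int_{t_0}^t\xi_2$ or its negative;
\item near each zero of $\xi_2$, $q$ is constant.
\end{itemize}
Then $s=-\int_{-1}^tc(\xi)q$ is strictly increasing, with $s'>0$ away from the zeros of $\xi_1$. The quotient $q'/\xi_2$, defined as $0$ near the zeros of $\xi_2$, is smooth, and it is constant near each zero of $\xi_1$. It therefore equals $h(s(t))$ for some $h\in C_c^\infty(\R)$.

Solve \eqref{clock} for all $a$, with this $h$ and the same values at $t=-1$. The first two conditions in \eqref{ready} hold for $|t-t_*|\le\eta$ and $a$ near $a_*$, if $\eta$ is small. This gives the third for $t'\ge t_*-\eta$. For $t'\le t_*-\eta$ it holds near $(t_*,a_*)$ by continuity, because $s(t',a_*)\le s(t_*-\eta,a_*)<s(t_*,a_*)$.

\emph{Step 2: reprogramming.} Let a clock be ready on $[t^-,t^+]\times O$, with $O$ open. Let $e\ge0$ be smooth on $[-1,t^+]\times\T^2$, and let it vanish for $t\le t^-$ and for $a$ outside a compact subset of $O$. We claim that there is a clock $(n,\tilde h,\tilde s,\tilde q)$ with
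\begin{equation}\label{reprog}
\tilde q^2=q^2+e\qquad\text{on }[-1,t^+]\times\T^2 .
\end{equation}
On $[t^-,t^+]\times O$ we have $q\ne0$, and we put $\tilde q=q\sqrt{1+e/q^2}$. Elsewhere in $\{t\le t^+\}$ we put $\tilde q=q$. Let $\tilde s=s(-1,a)-\int_{-1}^tc(\xi)\tilde q$. On $[t^-,t^+]\times O$ we have $\partial_t\tilde s>0$ and $\xi_2\neq0$, so we may define $h^\sharp$ by
\[
h^\sharp(a,\tilde s(t,a))=\frac{\partial_t\tilde q}{\xi_2}-h(a,\tilde s(t,a)).
\]
The right-hand side vanishes to infinite order at $t=t^-$, and it vanishes for $a$ outside a compact subset of $O$. Extend $h^\sharp$ by zero below $s(t^-,a)$, and smoothly above $\tilde s(t^+,a)$, to an element of $C_c^\infty(O\times\R)$. Put $\tilde h=h+h^\sharp$. By the last condition in \eqref{ready}, $h^\sharp(a,s(t,a))=0$ for $t\le t^-$. So $(\tilde s,\tilde q)$ solves \eqref{clock} with $\tilde h$ for all $t\le t^+$. Continuing it to $\mathcal I$ proves the claim.

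\emph{Step 3: induction in time.} By Step 1 and compactness, there are $\tau\in(0,1)$ with $T/\tau\in\mathbb N$ and a finite open cover $\{O_l\}$ of $\T^2$ with the following property. For each $t_i=i\tau<T$, each $l$ and each sign, there is a clock which is ready with that sign on $[t_i-\tau,t_i+\tau]\times\overline{O_l}$. We take a separate clock for each triple $(i,l,\pm)$, and these are our $J$ clocks. Let $\{\chi_l\}$ be a partition of unity with $\chi_l\in C_c^\infty(O_l)$. Starting with $\kappa=0$, define the residual
\[
R=F+\kappa e_2-\sum_jq_j^2\,\Phi(\xi^j).
\]
At stage $i=0,1,\dots$ we modify $\kappa$ and the clocks $(i,l,\pm)$ so that $R$ vanishes for $0\le t\le t_{i+1}$.

Let $\zeta_i(t)\ge0$ be smooth, equal to $0$ for $t\le t_i-\tau$ and to $1$ for $t\ge t_i-\tau/2$. Choose a smooth $R^\flat$ which equals $R$ for $t\ge0$ and vanishes for $t\le t_i-\tau/2$. For $i=0$ we use a cutoff in time. For $i\ge1$ we extend by zero to $t<0$, as $R$ vanishes on $[0,t_i]$ by the previous stage.

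Let $\Phi_l^\pm$ be the vectors $\Phi(\xi)$ of the clocks $(i,l,\pm)$. On $[t_i-\tau,t_{i+1}]\times\overline{O_l}$ their second components are positive and their first components have opposite signs. So they form a basis in which $e_2$ has positive coordinates. For a large constant $K$ we thus have on these sets
\[
R^\flat+K\zeta_ie_2=e_l^+\Phi_l^++e_l^-\Phi_l^-,
\]
where $e_l^\pm\ge0$ are smooth and extend smoothly by zero to earlier times. Apply Step 2 to the clock $(i,l,\pm)$ with $e=\chi_le_l^\pm$, and add $K\zeta_i$ to $\kappa$. By \eqref{reprog}, the new residual equals $R-R^\flat$ for $t\le t_{i+1}$. It is smooth on $\mathcal I\times\T^2$ and vanishes for $0\le t\le t_{i+1}$. After $T/\tau$ stages we obtain \eqref{real}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (i)]
Let a pair have deformation gradient $M$ and dipole density $b^*$. Apply Lemma \ref{lem:prog} with $F=-M\partial_tb^*$. Define $b$ by $b(0)=b^*(0)$ and
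\[
\partial_tb=-\sum_jq_j^2\,\Omega(M,n_j)=\partial_tb^*-\kappa(t)M^{-1}e_2 .
\]
By \eqref{piola}, $b$ is also a dipole density of the pair. So the pair is a flow of \eqref{type} with $\mu_i=0$ and with smooth functions $h_j$. Changing $h_j$ outside the range of $s_j$, we may assume that it is periodic in $s_j$. Its partial Fourier sums then converge to it in $C^\infty$. By Lemma \ref{lem:media}(i), the pair is a limit of flows of type $J$, and by Proposition \ref{prop:type} it is attainable.

Now let $U$ be smooth and satisfy \eqref{zonal}. Then $f=\partial_tU+(U\cdot\nabla)U-\Delta U$ has $[f_1]=0$, so there is a smooth periodic $p$ with $\partial_1p=-f_1$. With $\Theta=f_2+\partial_2p$, $(U,\Theta)$ is a pair.
\end{proof}

\begin{proof}[Proof of (ii)]
Equation \eqref{zonal} is preserved by limits in $C_tH$. Conversely, let $U\in C_tH$ satisfy it, and choose smooth $U^l\to U$ in $C_tH$. Replace the horizontal mean $[U^l_1]$ by the solution $V^l(t,x_2)$ of
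\[
\partial_tV^l-\partial_2^2V^l=-\partial_2[U_1^lU_2^l],\qquad V^l(0)=[U^l_1(0)].
\]
Since $[U_2^l]=0$, this does not change $[U_1^lU_2^l]$. The new field is smooth and satisfies \eqref{zonal}. We have $[U_1^lU_2^l]\to[U_1U_2]$ in $C_tL^1(\T)$, and $\partial_2e^{t\partial_2^2}:L^1(\T)\to L^2(\T)$ has norm at most $Ct^{-3/4}$. Hence $V^l\to[U_1]$ in $C_tL^2$. Apply (i) to the new fields.
\end{proof}

\begin{proof}[Proof of (iii)]
Choose a smooth $R(t,x_2)>0$ with
\[
\partial_2R=\partial_t[U_1]+\partial_2[U_1U_2]-\partial_2^2[U_1].
\]
Let $\chi$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Put
\[
w^l=\nabla^\perp\Big(l^{-1}\chi(lt)\sqrt{2R}\,\cos\big(l(x_1+x_2)+l^3t\big)\Big).
\]
Then $w^l(0)=0$, $[w^l]=0$ and $[w^l_1w^l_2]=-\chi(lt)^2R$. Let $\zeta^l(t,x_2)$ solve
\[
\partial_t\zeta^l-\partial_2^2\zeta^l=-\partial_2\big((1-\chi(lt)^2)R+[U_1w_2^l+w_1^lU_2]\big),\qquad\zeta^l(0)=0 .
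\]
Then $U^l=U+w^l+\zeta^le_1$ satisfies \eqref{zonal}. The function under $\partial_2$ is uniformly bounded, and its supremum over $t\ge1/l$ tends to zero. Since $\partial_2e^{t\partial_2^2}$ has norm at most $Ct^{-1/2}$ on $L^\infty$, we get $\zeta^l\to0$ uniformly. So $U^l$ is uniformly bounded and tends to $U$ in $C_tH^{-1}$.

Replacing $l^{-1}\cos$ by $l^{-4}\sin$ in the definition of $w^l$ gives a field $V^l$ with $\partial_tV^l=w^l+O(l^{-2})$ and $|V^l|+|\nabla V^l|=O(l^{-2})$. Therefore $Y=X^{U^l}-V^l(t,X^{U^l})$ satisfies $\partial_tY=U(t,Y)+o(1)$ uniformly. Gr\"onwall's inequality gives $X^{U^l}\to X^U$ uniformly. By (i), there is a solution with $u_l(0)=U(0)$ so close to $U^l$ that both the velocities and the flow maps differ uniformly by less than $1/l$.
\end{proof}

\begin{proof}[Proof of (iv)]
We first note that every pair is also attainable for the Stokes-transport system, in which \eqref{Bmom} is replaced by $-\Delta u=P_\sigma(\theta e_2)$ and no initial velocity is prescribed. Only the following points change.
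\begin{itemize}
\item In Lemma \ref{lem:lag} we take $\tilde Z=(-\Delta)^{-1}\theta e_2$. We use $W=\nabla Z$ as the unknown, and \eqref{La} becomes $\Gamma(WB+e_2\otimes b)=0$, $W=\Gamma W$.
\item In Lemma \ref{lem:conv} no hypothesis on $Z_l$ is needed. Indeed, $u_l=(-\Delta)^{-1}P_\sigma\dv(e_2\otimes K_l)$ converges in $C_tL^2$ and is bounded in $C_tW^{1,r}$ for all $r<\infty$.
\item In Proposition \ref{prop:stab} the first factors of $\cX$ and $\cY$ become $L^2_t\Gamma\cH$, and there is no initial condition for $W$. The Lax--Milgram lemma determines $W'$ and then $N'$. What remains is a linear ODE for $(M',z')$.
\item In Proposition \ref{prop:lam} we take $W_l=DZ_l$, and treat the first error in the same way as the second.
\end{itemize}
If $[U_1]=0$, then $-\Delta U=P_\sigma(\Theta e_2)$ for a smooth $\Theta$, as in the proof of (i). So there is a smooth Stokes-transport solution $(v,\vartheta)$ with $\|v-U\|_{C_tL^2}<\epsilon/2$.

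Solve \eqref{B} with data $\delta(v(0),\vartheta(0))$, and put $(\tilde u,\tilde\theta)(t)=\delta^{-1}(u,\theta)(t/\delta)$. These satisfy \eqref{B} with a factor $\delta$ in front of $\partial_t\tilde u+(\tilde u\cdot\nabla)\tilde u$. For $w=\tilde u-v$ and $\eta=\tilde\theta-\vartheta$, the $L^2$ estimate reads
\[
\frac{d}{dt}\big(\delta\|w\|^2+\|\eta\|^2\big)+2\|\nabla w\|^2\le C\|w\|\big(\|\eta\|+\delta+\delta\|w\|\big),
\]
with $C$ depending only on $(v,\vartheta)$. The inequalities of Poincar\'e and Gr\"onwall give $\delta\|w\|^2+\|\eta\|^2\le C\delta^2$ on $[0,T]$. It remains to take $\delta$ small.
\end{proof}

%==============================================================
\section{Consequences for 2D Turbulence}\label{sec:turb}
%==============================================================

The discussion of turbulence in \cite[Section 6]{BFL} is phrased in terms of finite time averages of functionals of the velocity, and of the size of $G_\sigma$. Theorem \ref{thm:main} transfers both from the forced Navier--Stokes equations to \eqref{B}.

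\begin{corollary}\label{cor:turb}
Let $U\in C_tH$ be a smooth solution of
\[
\partial_tU+P_\sigma\big((U\cdot\nabla)U\big)=\Delta U+f,
\]
where $f\in C_tH$ is smooth and $[f_1]=0$. Let $\phi_1,\dots,\phi_m$ be continuous functionals on $H$, and let $\epsilon>0$. There is a smooth solution of \eqref{B} with $u(0)=U(0)$ such that, for all $t\in[0,T]$ and all $i$,
\[
|\phi_i(u(t))-\phi_i(U(t))|<\epsilon,\qquad
\|X^u(t)-X^U(t)\|_{L^\infty}<\epsilon,\qquad
G_\sigma(t)>\|f(t)\|_{L^2}-\epsilon .
\]
\end{corollary}

\begin{proof}
There is a pair $(U,\Theta)$, and $P_\sigma(\Theta e_2)=f$. Let solutions $(u_l,\theta_l)$ converge to it. The first estimate holds for large $l$ because $U([0,T])$ is compact in $H$. The second follows from Gr\"onwall's inequality. For the third, note that $G_\sigma(t)\|f(t)\|_{L^2}\ge\int\theta_le_2\cdot f$, and that the integral tends to $\|f(t)\|_{L^2}^2$ uniformly in $t$.
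\end{proof}

The corollary covers Kolmogorov forcing $f=F\sin(kx_1)e_2$ of any amplitude and wave number. The energy in a shell, and the energy and enstrophy fluxes across a given wave number, are continuous on $H$. So whatever spectrum and cascade the forced flow displays in a finite range of scales during $[0,T]$, some unforced Boussinesq flow displays as well, to any accuracy. The total enstrophy is not continuous on $H$, and we do not claim to match it.

\begin{remark}
The field $U=A(t)\sin(x_1)e_2$ satisfies \eqref{zonal} for every continuous $A$. Hence the kinetic energy of a smooth solution can follow any continuous nonnegative function on $[0,T]$ to within $\epsilon$. For instance, the fluid can stay almost at rest, start and stop on any prescribed schedule, and return almost to rest.
\end{remark}

\begin{remark}\label{rem:G}
In Theorem \ref{thm:main}(i), the Grashof numbers $\|\theta_l(0)\|_{L^2}$ must tend to infinity unless the pair already solves \eqref{B}. Indeed, along a bounded subsequence $u_l\theta_l$ converges weakly to $u\theta$, and \eqref{Btemp} passes to the limit. On the other hand, part (iv) shows that a small Grashof number forces the motion to be slow, but does not force it to be simple.
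\end{remark}

%==============================================================
\section{Open Questions}\label{sec:open}
%==============================================================

\begin{itemize}
\item[(i)] We have no information on our solutions after time $T$. Is there a solution which remains turbulent for all time, with $\liminf_{t\to\infty}G_\sigma(t)$ large? This part of the question of \cite{BFL} is still open.
\item[(ii)] Can the solutions in Theorem \ref{thm:main}(ii) be chosen on the weak sigma-attractor of \cite{BFL}?
\item[(iii)] Our proof uses many widely separated scales and gives no useful bound on $G$. How must $G$ grow with $T$ and with the accuracy?
\item[(iv)] We used twice that a constant vertical heat flux has no effect on the torus. This fails in a closed container. What is the closure of the set of solutions there?
\end{itemize}

%==============================================================
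\section{Appendix}\label{sec:app}
%==============================================================

\subsection{Two Integrals}

\begin{lemma}
Let $M\in SL_2$, $|n|=1$, $\xi=M^{-T}n$ and $\omega_\phi=(\cos\phi,\sin\phi)$. Then
\begin{align}
\int_\R c\big(M^{-T}(n^\perp+\sigma n)\big)\,d\sigma&=-\frac\pi2\,\xi_2,\label{I1}\\
\int_0^{2\pi}\Omega(M,\omega_\phi)\,d\phi&=\pi M^{-1}e_2.\label{I2}
\end{align}
\end{lemma}

\begin{proof}
Since $\det M=1$, we have $M^{-T}n^\perp=|\xi|^{-2}\xi^\perp+\sigma_0\xi$ for some $\sigma_0$. After a shift, the first integral is
\[
\int_\R\frac{-|\xi|^{-2}\xi_2+\sigma\xi_1}{(|\xi|^{-2}+\sigma^2|\xi|^2)^2}\,d\sigma=-\xi_2\int_\R\frac{d\tau}{(1+\tau^2)^2}=-\frac\pi2\xi_2 .
\]
For the second, write $M^{-T}\omega_\phi=r\omega_\psi$. Preservation of area gives $d\phi=r^2d\psi$. By \eqref{perp}, $M\Omega(M,\omega_\phi)=r^{-2}\cos\psi\;\omega_\psi^\perp$. Finally, $\int_0^{2\pi}\cos\psi\;\omega_\psi^\perp\,d\psi=\pi e_2$.
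\end{proof}

\subsection{Global Existence in a Layer}

\begin{lemma}\label{lem:ode}
Let $f$ be a medium of type $J$, and fix $a\in\T^2$ and a unit vector $n$. Let $\beta:[0,T]\to\R$ and $M:[0,T]\to SL_2$ be smooth, with $M$ analytic from the left in the sense of Lemma \ref{lem:media}(ii). Then every solution of
\[
\dot z=f(a,ME(S),z),\qquad \dot S=-c(M^{-T}n)\,(n\cdot b-\beta)
\]
starting at $t=0$ exists on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose that the solution blows up at $t_*\le T$. Put $P=n\cdot b-\beta$ and $g(t)=c(M^{-T}n)$, so that $\dot S=-gP$. Let $Q(t)=1+\max_{[0,t]}\sum_j|q_j|$. For any vector $m$,
\[
(ME(S))^{-T}m=M^{-T}\big(m-S(n^\perp\cdot m)n\big).
\]
If $m$ is parallel to $n$, this vector is bounded and $n\cdot\Omega(ME(S),m)=0$. Otherwise its length is comparable to $1+|S|$. Since $|c(\xi)|\le|\xi|^{-3}$ and the $h_j$ are bounded, \eqref{type} gives
\begin{equation}\label{odeb}
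|\dot P|\le C+CQ^2(1+|S|)^{-3},\qquad |\dot q_j|\le C(1+|S|).
\end{equation}

By analyticity, on some interval $[t_0,t_*]$ the function $g$ either vanishes identically, or equals $(t_*-t)^k$ times a smooth function without zeros, for an integer $k\ge0$. In both cases $g$ does not change sign, and $\frac d{dt}|g|\le C|g|$. The quantity $\mathcal E=|g|P^2$ satisfies $|\dot S|\le C\mathcal E^{1/2}$, and by \eqref{odeb},
\[
\dot{\mathcal E}\le C(1+\mathcal E)+CQ^2(1+|S|)^{-3}|\dot S| .
\]
Given $t\in[t_0,t_*)$, let $t_1$ be the last zero of $P$ in $[t_0,t]$, or $t_1=t_0$ if there is none. Then $\mathcal E(t_1)\le\mathcal E(t_0)$. Moreover $S$ is monotone on $[t_1,t]$, so $\int_{t_1}^t(1+|S|)^{-3}|\dot S|\le1$. Gr\"onwall's inequality gives $\mathcal E(t)\le CQ(t)^2$, and hence $|\dot S|\le CQ$.

Together with the second bound in \eqref{odeb}, this is a linear system of integral inequalities for $|S|$ and $Q$. Both therefore stay bounded up to $t_*$. By \eqref{type}, so do $\dot b$ and $\dot s_j$, which is a contradiction.
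\end{proof}

\end{document}
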